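\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\wf}{\widetilde{f}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}
\title[Duality of orbifold E-functions]{A short proof of the duality of orbifold E-functions of invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebeling, Gusein-Zade and Takahashi proved that the orbifold E-functions of Berglund--Henningson dual pairs $(f,G)$ and $(\wf,\wG)$ in $n$ variables satisfy $E(f,G)(t,\bar t)=(-1)^nE(\wf,\wG)(t^{-1},\bar t)$. We give a short proof, for every group $G$ of diagonal symmetries, which uses neither the classification of invertible polynomials nor explicit bases of their Milnor algebras. It rests on an elementary inequality for weights of an isolated singularity, which the symmetry of the spectrum turns into an equality. The outcome is a closed formula for the E-function in which the two pairs play the same role.
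\end{abstract}
\maketitle

\section*{Introduction}
P.~Berglund and T.~H\"ubsch \cite{BHu} obtained mirror pairs by transposing the matrix of exponents of an invertible polynomial $f$. Berglund and M.~Henningson \cite{BHe} extended this to a duality $(f,G)\mapsto(\wf,\wG)$, where $G$ is a group of diagonal symmetries of $f$. The Hodge-theoretic data of such a pair are recorded by its orbifold E-function \cite{ET,EGT}. W.~Ebeling, S.~M.~Gusein-Zade and A.~Takahashi \cite{EGT} showed that this function has the expected mirror symmetry for every $G$ (Theorem~\ref{main} below).

The proof in \cite{EGT} builds on work of M.~Kreuzer \cite{Kreuzer} and M.~Krawitz \cite{Krawitz}. One decomposes $f$ into chains and loops \cite{KS}, takes an explicit monomial basis of each Milnor algebra, and matches it with symmetries of $\wf$. This is done separately for chains, odd loops and even loops, and the resulting multiplicities for $f$ and $\wf$ are then compared. There are also homological approaches. L.~Borisov \cite{Borisov} treated pairs of Calabi--Yau type by means of vertex algebras, without explicit use of the classification. M.~Aldi and A.~Peruni\v{c}i\'c \cite{AP} gave a de Rham version of his construction, with differentials that no longer preserve his bigrading. A.~Harder and S.~Lee \cite{HL} generalized the theorem of \cite{EGT} using irregular Hodge theory and tropical degenerations.

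Here we give an elementary proof which treats all invertible polynomials at once. A symmetry $h$ of $\wf$ is a character of the symmetry group of $f$. One has to find the degrees in which $h$ occurs in each sector, and its multiplicity there. We show that \emph{every} monomial form of character $h$ satisfies a lower bound on its degree in terms of the age of $h$ (Lemma~\ref{ineq} and Proposition~\ref{degree}), so that no basis has to be chosen. The bound for $h^{-1}$ and the symmetry of the spectrum give the matching upper bound. This argument is the new part of the proof; for chains and loops its conclusion is contained in \cite[Proposition~12]{EGT}. Once the degree is known, the multiplicity is a matter of Euler characteristics. We compute it by the torus stratification argument of Ebeling and Gusein-Zade \cite{EG}, which we reproduce in full (Proposition~\ref{mult}).

Two classical theorems on weighted homogeneous singularities are quoted: Steenbrink's description of the Hodge filtration, which is also the starting point of \cite{EGT}, and Milnor's formula for the Euler characteristic of the Milnor fibre. Both are stated in Section~\ref{sec:E}.

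\section{Invertible polynomials}
\begin{definition}
A polynomial $f=\sum_{i=1}^n c_i\prod_{j=1}^n x_j^{E_{ij}}$ with $c_i\in\CC^*$ is {\em invertible} if the matrix $E=(E_{ij})$ is invertible over $\QQ$, the weights $(q_1,\dots,q_n)^T=E^{-1}(1,\dots,1)^T$ are positive, and the origin is an isolated critical point of $f$. Its {\em transpose} $\wf$ is obtained by replacing $E$ with $E^T$.
\end{definition}

After rescaling the variables we may take all $c_i=1$. As in \cite{EGT}, it is understood that $\wf$ is invertible too, since its E-function is defined only in that case. All monomials of $f$ and $\wf$ then have ordinary degree at least $2$.

Put $\ee[x]=e^{2\pi\sqrt{-1}x}$, applied to vectors componentwise. With $a\in\QQ^n$ a column and $b\in\QQ^n$ a row, the groups of diagonal symmetries of $f$ and $\wf$ are
\[
G_f=\{\ee[a] : Ea\in\ZZ^n\},\qquad G_{\wf}=\{\ee[b] : bE\in\ZZ^n\}.
\]
The pairing $\langle \ee[a],\ee[b]\rangle=\ee[bEa]$ is well defined. It is perfect: if $bEa\in\ZZ$ whenever $Ea\in\ZZ^n$, then $b\in\ZZ^n$, and likewise for $a$. Thus $G_{\wf}$ is the character group of $G_f$, and the monomial $x^k$, $k\in\ZZ^n$, has character $\ee[kE^{-1}]$.

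\begin{definition}[Berglund--Henningson \cite{BHe}]
The {\em dual} of a subgroup $G\subset G_f$ is its annihilator $\wG={\rm Hom}(G_f/G,\CC^*)\subset G_{\wf}$.
\end{definition}

Transposing $E$ only exchanges the arguments of the pairing, so the dual of $\wG$ is $G$.

For $g=\ee[a]$ in $G_f$ or $G_{\wf}$, let $I_g=\{j: g_j=1\}$, $n_g=|I_g|$ and ${\rm age}(g)=\sum_j(a_j-\lfloor a_j\rfloor)$. Let $\saw{x}$ be the sawtooth function, equal to $x-\lfloor x\rfloor-\frac12$ for $x\notin\ZZ$ and to $0$ for $x\in\ZZ$. We set
\[
s(g):={\rm age}(g)-\frac{n-n_g}{2}=\sum_{j=1}^n\saw{a_j}.
\]
The sawtooth function is odd, so $s(g^{-1})=-s(g)$.

For $I\subset\{1,\dots,n\}$, let $f^I$ be the restriction of $f$ to the coordinate subspace $\CC^I$, and let $G^I=\{g\in G: I\subset I_g\}$.

\begin{definition}
A {\em splitting} of $E$ is a pair $(I,K)$ of subsets of $\{1,\dots,n\}$ such that $|I|+|K|=n$ and $E_{ij}=0$ whenever $i\notin K$ and $j\notin I$.
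\end{definition}

Clearly $(I,K)$ is a splitting of $E$ if and only if $(K,I)$ is a splitting of $E^T$. For a splitting $(I,K)$ and a row vector $b$ one has
\begin{equation}\label{support}
b_i=0 \text{ for all } i\in K\quad\Longleftrightarrow\quad (bE)_j=0\text{ for all } j\notin I,
\end{equation}
because the first condition implies the second and both define subspaces of dimension $|I|$.

The rows of $E$ are linearly independent, so $f^I$ has at most $|I|$ monomials. We call $I$ {\em full} if it has exactly $|I|$. The splittings are precisely the pairs $(I,K)$ where $I$ is full and $K$ indexes the monomials of $f$ missing from $f^I$. If $I$ is not full, there is a primitive vector $v\in\ZZ^I$ orthogonal to all exponents of $f^I$. Then
\begin{equation}\label{torus}
\tau^v=(\tau^{v_j})_{j\in I}\ \text{ preserves } f^I \text{ for all }\tau\in\CC^*.
\end{equation}

\section{Orbifold E-functions}\label{sec:E}
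Call $J\subset\{1,\dots,n\}$ {\em regular} if $f^J$ has an isolated critical point at the origin. If $J$ is regular, so is the set $J'\subset J$ of coordinates fixed by a diagonal symmetry of $f^J$, because $\partial f^J/\partial x_j$ vanishes on $\CC^{J'}$ for $j\in J\setminus J'$. In particular $I_g$ is regular for all $g\in G_f$.

For regular $J$, consider the non-zero finite-dimensional space
\[
\Omega_J=\Omega^{|J|}(\CC^J)\big/df^J\wedge\Omega^{|J|-1}(\CC^J),\qquad \Omega_\emptyset=\CC.
\]
It is spanned by the monomial forms
\begin{equation}\label{forms}
x^k\bigwedge_{j\in J}\frac{dx_j}{x_j},\qquad k_j\ge1\text{ for } j\in J,\quad k_j=0\text{ for } j\notin J.
\end{equation}
Such a form has degree $\ell=\sum_jk_jq_j$ and character $\ee[kE^{-1}]$. We write $\Omega_{J,\ell}$ for the part of degree $\ell$.

Let $V_J=\{x\in\CC^J: f^J(x)=1\}$ be the Milnor fibre. For rational $p,q$ with $p+q=|J|$, let $\cH_J^{p,q}$ be the $\ee[p]$-eigenspace of the monodromy on the Hodge graded piece ${\rm Gr}_F^{\lfloor p\rfloor}$ of the vanishing cohomology of $f^J$. All other $\cH_J^{p,q}$ are zero, and $\cH_\emptyset=\CC$ lies in bidegree $(0,0)$. We use the following two facts.
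\begin{itemize}
\item (Steenbrink \cite{St1,St2}) One has $\cH_J^{|J|-\ell,\ell}\cong\Omega_{J,\ell}$. The isomorphism is given by taking residues of forms along $V_J$, and so commutes with diagonal symmetries.
\item (Milnor \cite{Milnor}) One has $1-\chi(V_J)=(-1)^{|J|}\dim\Omega_J$.
\end{itemize}

\begin{definition}[\cite{EGT}]
The {\em E-function} of $(f,G)$ is
\[
E(f,G)(t,\bar t)=\sum_{g\in G}(-1)^{n_g}\sum_{p,q\in\QQ}\dim\big(\cH_{I_g}^{p,q}\big)^G\;
t^{\,p+{\rm age}(g)-\frac n2}\,\bar t^{\,q+{\rm age}(g)-\frac n2}.
\]
\end{definition}

Let $\gamma$ be any diagonal symmetry of $f^J$. The derivatives $\partial f^J/\partial x_j$ form a regular sequence, with degrees $1-q_j$ and $\gamma$-eigenvalues $\gamma_j^{-1}$. Hence the graded trace of $\gamma$ on $\Omega_J$ is $\prod_{j\in J}z_j(1-y/z_j)/(1-z_j)$, where $z_j=\gamma_jy^{q_j}$. We normalize it as
\begin{equation}\label{product}
P_J(\gamma,y):=(-1)^{|J|}\sum_\ell{\rm tr}(\gamma\,|\,\Omega_{J,\ell})\,y^{\ell-\frac{|J|}2}
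=\prod_{j\in J}\frac{y^{1/2}-y^{-1/2}z_j}{1-z_j}.
\end{equation}
For $\gamma\in G_f$ we decompose this into characters:
\[
P_J(\gamma,y)=\sum_{h\in G_{\wf}}\langle\gamma,h\rangle\,P_{J,h}(y).
\]
Thus the coefficient of $y^{\ell-|J|/2}$ in $P_{J,h}$ is $(-1)^{|J|}$ times the multiplicity of $h$ in $\Omega_{J,\ell}$. Each factor in \eqref{product} is unchanged when $\gamma$ and $y$ are both inverted. This gives the symmetry of the spectrum in the form
\begin{equation}\label{symmetry}
P_{J,h}(y)=P_{J,h^{-1}}(y^{-1}).
\end{equation}
Taking $G$-invariants selects the characters $h\in\wG$. By Steenbrink's theorem, with $p=n_g-\ell$ and $q=\ell$, the definition of the E-function therefore reads
\begin{equation}\label{EP}
E(f,G)(t,\bar t)=\sum_{g\in G}\ \sum_{h\in\wG}(t\bar t)^{s(g)}\,P_{I_g,h}(\bar t/t).
\end{equation}

\section{Main theorem}
\begin{theorem}[Ebeling--Gusein-Zade--Takahashi \cite{EGT}]\label{main}
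For every invertible polynomial $f$ in $n$ variables and every subgroup $G\subset G_f$,
\[
E(f,G)(t,\bar t)=(-1)^nE(\wf,\wG)(t^{-1},\bar t).
\]
\end{theorem}

We shall read this off from the following formula.

\begin{theorem}\label{closed}
With the sum taken over all splittings $(I,K)$ of the matrix $E$,
\begin{equation}\label{formula}
E(f,G)(t,\bar t)=\sum_{(I,K)}(-1)^{|I|}
\Bigg(\sum_{g\in G^I}(t\bar t)^{s(g)}\Bigg)
\Bigg(\sum_{h\in\wG^K}(\bar t/t)^{s(h)}\Bigg).
\end{equation}
\end{theorem}

\section{Proof}
We begin with the inequality. The count of partial derivatives in its proof is a classical tool in the study of weight systems; see \cite{Saito} and \cite[Section~2]{HK}.

\begin{lemma}\label{ineq}
Let $W(x_1,\dots,x_n)$ be a polynomial with an isolated critical point at the origin. Give the variables rational weights $b_1,\dots,b_n$, of any sign, such that every monomial of $W$ has weight at least $1$. Then
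\[
\sum_{i=1}^n\Big(b_i-\frac12\Big)\ \ge\ \sum_{i=1}^n\saw{b_i}.
\]
\end{lemma}

\begin{proof}
The function $\varphi(x)=x-\frac12-\saw{x}$ equals $\lfloor x\rfloor$ for $x\notin\ZZ$ and $x-\frac12$ for $x\in\ZZ$. It is non-decreasing, it is non-negative for $x>0$, and $\varphi(1-x)=-\varphi(x)$. Number the variables so that $b_1\le\dots\le b_n$. It suffices to prove
\[
\varphi(b_r)+\varphi(b_{n+1-r})\ge0\qquad\text{for all } r.
\]
This is clear if both arguments are positive, so by symmetry let $b_r\le0$.

On the subspace $x_{r+1}=\dots=x_n=0$, which has dimension $r$, the origin is an isolated common zero of the $\partial W/\partial x_i$. Hence at least $r$ of these derivatives do not vanish identically there. For each such $i$, the polynomial $W$ has a monomial $x_i\,m(x_1,\dots,x_r)$. Here $m\ne1$, since the origin is critical, so $m$ has weight at most $b_r$. Thus $b_i\ge1-b_r$ for at least $r$ indices $i$. It follows that $b_{n+1-r}\ge1-b_r$, and so $\varphi(b_{n+1-r})\ge-\varphi(b_r)$.
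\end{proof}

\begin{proposition}\label{degree}
For regular $J$ and $h\in G_{\wf}$, one has $P_{J,h}(y)=P_{J,h}(1)\,y^{s(h)}$.
\end{proposition}

\begin{proof}
Suppose first that $J$ is full, with splitting $(J,K)$. Take any form \eqref{forms} of character $h$, and put $b=kE^{-1}$. Then $h=\ee[b]$, and the degree of the form is $\ell=\sum_jk_jq_j=\sum_ib_i$. By \eqref{support}, $b_i=0$ for $i\in K$. Let $b'$ be obtained from $b$ by replacing the entries with $i\in K$ by $\frac12$.

For the weights $b'$, the $j$th monomial of $\wf$ has weight $(b'E)_j\ge1$. Indeed, if $j\in J$, then $(b'E)_j\ge k_j\ge1$. If $j\notin J$, the monomial involves only variables indexed by $K$ and has ordinary degree at least $2$. Since $\saw{\frac12}=\saw{0}$, Lemma~\ref{ineq} applied to $\wf$ gives
\[
\ell-\frac{|J|}2=\sum_i\Big(b'_i-\frac12\Big)\ge\sum_i\saw{b'_i}=s(h).
\]
So all exponents of $P_{J,h}$ are at least $s(h)$. In the same way, all exponents of $P_{J,h^{-1}}$ are at least $-s(h)$. By \eqref{symmetry}, all exponents of $P_{J,h}$ equal $s(h)$.

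If $J$ is not full, we shrink it by the rigidity argument of Atiyah and Hirzebruch \cite{AH}. Take $v\in\ZZ^J$ as in \eqref{torus}. The set $J'=\{j\in J: v_j=0\}$ is regular and smaller than $J$. Fix $\gamma\in G_f$ and $0<y<1$. Being a trace, $P_J(\gamma\tau^v,y)$ is a Laurent polynomial in $\tau$. By \eqref{product}, it has the finite limits $y^{\pm\delta}P_{J'}(\gamma,y)$ at $\tau=0$ and $\tau=\infty$, where $\delta=\frac12\sum_j{\rm sign}(v_j)$. Hence it is constant, and $P_J=y^\delta P_{J'}=y^{-\delta}P_{J'}$. As $P_J\neq0$, we get $\delta=0$ and $P_J=P_{J'}$. Induction on $|J|$ finishes the proof.
\end{proof}

The next statement is the form which the computation in \cite[proof of Theorem~1]{EG} takes for characters.

\begin{proposition}\label{mult}
For regular $J$ and $h\in G_{\wf}$, one has $P_{J,h}(1)=\sum(-1)^{|I|}$, where the sum is over the splittings $(I,K)$ with $I\subset J$ and $K\subset I_h$.
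\end{proposition}

\begin{proof}
Let $\gamma\in G_f$ and $L=J\cap I_\gamma$, a regular set. The factors of \eqref{product} with $\gamma_j\ne1$ equal $1$ at $y=1$. By Milnor's formula,
\[
P_J(\gamma,1)=P_L(1,1)=1-\chi(V_L).
\]
Cut $V_L$ into the strata $V_L\cap(\CC^*)^I$, $\emptyset\ne I\subset L$. If $I$ is not full, then $\CC^*$ acts freely on the stratum by \eqref{torus}, and its Euler characteristic is $0$. If $I$ is full and $r=|I|$, the monomials of $f^I$ define a covering $(\CC^*)^I\to(\CC^*)^r$. Its degree $d_I$ is the index in $\ZZ^I$ of the lattice spanned by their exponents. The stratum is the preimage of $U_r=\{w\in(\CC^*)^r: w_1+\dots+w_r=1\}$. Since $U_1$ is a point and $U_r\cong(\CC^*)^{r-1}\setminus U_{r-1}$, we have $\chi(U_r)=(-1)^{r-1}$. With $d_\emptyset=1$ this yields
\[
P_J(\gamma,1)=\sum_{(I,K):\ I\subset J\cap I_\gamma}(-1)^{|I|}d_I.
\]

By \eqref{support}, the group $G_{\wf}^K$ consists of the characters of the monomials $x^k$, $k\in\ZZ^I$, and it is isomorphic to the quotient of $\ZZ^I$ by the above lattice. So it has order $d_I$, and it annihilates $\gamma$ exactly when $I\subset I_\gamma$. Orthogonality of characters now gives
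\[
P_J(\gamma,1)=\sum_{(I,K):\ I\subset J}(-1)^{|I|}\sum_{h\in G_{\wf}^K}\langle\gamma,h\rangle .
\]
It remains to compare the coefficients of $\langle\gamma,h\rangle$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{closed} and~\ref{main}]
By Propositions~\ref{degree} and~\ref{mult},
\[
P_{I_g,h}(y)=y^{s(h)}\sum_{(I,K):\ I\subset I_g,\ K\subset I_h}(-1)^{|I|}.
\]
Substituting this into \eqref{EP} gives \eqref{formula}.

Now replace $(f,G)$ by $(\wf,\wG)$ and $t$ by $t^{-1}$ in \eqref{formula}. The splitting $(I,K)$ becomes $(K,I)$, the two brackets change places, and the sign $(-1)^{|I|}$ becomes $(-1)^{|K|}=(-1)^n(-1)^{|I|}$. This proves Theorem~\ref{main}.
\end{proof}

\begin{remark}
For sums of chains and loops every set $I_g$ is full, because a symmetry which fixes $x_i$ and $x_i^{a}x_j$ also fixes $x_j$. For these polynomials, which are the ones treated in the proof in \cite{EGT}, the last paragraph of the proof of Proposition~\ref{degree} can be omitted. It is included because the definition allows monomials $x_ix_j$, and with them further examples. For instance, $x_1x_2+x_1x_3^2+x_2^2x_3^2$ is invertible, has weights $(\frac23,\frac13,\frac16)$ and equals its own transpose, but it is not a sum of chains and loops.
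\end{remark}

\end{document}
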